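\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{Cl}}

\begin{document}

\title{Smooth approximation in polyhedra by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando and Ghiloni proved that every continuous map from a locally compact subset of $\R^m$ to a weakly $\CC^r$ triangulable set can be approximated by $\CC^r$ maps in the strong Whitney $\CC^0$ topology. We give a proof of less than a page, which uses only one partition of unity and the convexity of simplices. It applies to an arbitrary subset of $\R^m$ as source, and it also yields their relative approximation theorems. Combining it with resolution of singularities, we recover their theorem on global analytic targets without its properness assumption, and we obtain $\CC^\infty$ approximation for locally compact semialgebraic targets.
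\end{abstract}

\maketitle

\section{Introduction, main theorems and consequences}\label{s1}

A continuous map with values in a Euclidean space is easy to smooth: one averages nearby values with a partition of unity. If the map takes values in a submanifold, the average leaves the submanifold, and a tubular retraction brings it back. This is the usual proof of Whitney's approximation theorem \cite{wh}. It fails for singular targets, since even the cross $\{xy=0\}\subset\R^2$ is not a $\CC^1$ retract of any of its neighborhoods.

Baird and Ramras \cite{br} showed that continuous maps from closed manifolds to real algebraic sets are homotopic to smooth ones. Fernando and Ghiloni studied approximation with singular targets, first for semialgebraic maps \cite{fg1} and then for arbitrary continuous maps \cite{fg2}. The purpose of this note is to give a short proof of the main theorem of \cite{fg2}. The point is that the plain average, taken over suitable neighborhoods, never leaves a polyhedron.

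\subsection{Weakly $\CC^r$ triangulable sets}

Throughout, $r$ is a positive integer or $\infty$, $\|\cdot\|$ is the Euclidean norm and $\R^+:=(0,+\infty)$. Subsets of Euclidean spaces carry the induced topology. A map defined on such a subset is $\CC^r$ if it extends to a $\CC^r$ map from an open neighborhood to the ambient space of the target. Simplices are closed. A simplicial complex $L$ of $\R^q$ is \emph{locally finite} if each point of its realization $|L|$ has a neighborhood that meets finitely many simplices. In that case every union of simplices of $L$ is closed in $|L|$.

\begin{define}[{\cite[Defs.1.3, 1.5]{fg2}}]
A set $Y\subset\R^n$ is \emph{weakly $\CC^r$ triangulable} if there is a homeomorphism $\Psi:|L|\to Y$, with $L$ a locally finite simplicial complex of some $\R^q$, that is $\CC^r$ on every simplex of $L$. A triangulable set $Y$ is a \emph{$\CC^r$-approximation target space} if, for every $m$ and every locally compact $X\subset\R^m$, the $\CC^r$ maps $X\to Y$ are dense among the continuous ones in the strong $\CC^0$ topology.
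\end{define}

The basic neighborhoods of $f$ in this topology are given by the inequalities $\|g-f\|<\veps$, where $\veps:X\to\R^+$ is continuous. We prove \cite[Thm.1.6]{fg2} in the following slightly stronger form.

\begin{thm}\label{main1}
Let $Y\subset\R^n$ be weakly $\CC^r$ triangulable, let $X\subset\R^m$ be any set, and let $f:X\to Y$ and $\veps:X\to\R^+$ be continuous. Then there are an open neighborhood $W$ of $X$ in $\R^m$ and a $\CC^r$ map $g:W\to Y$ such that $\|g(x)-f(x)\|<\veps(x)$ for all $x\in X$. In particular, $Y$ is a $\CC^r$-approximation target space.
\end{thm}

The convention of \cite{fg2} also asks that $X$ be closed in $W$. For locally compact $X$ this is achieved by removing from $W$ the closed set $\cl(X)\setminus X$.

The original proof extends $f$ to an open set, using that $Y$ is an absolute neighborhood retract, and triangulates this open set. It then applies a new variant of the simplicial approximation theorem \cite[Thm.3.7]{fg2}. The resulting map is smoothed by means of a `shrink-widen' covering, built by induction from tubular neighborhoods of the open simplices \cite[Lems.3.9, 3.10]{fg2}.

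We need none of these steps. Put $F:=\Psi^{-1}\circ f$ and observe that \emph{if $x$ is close enough to $a$, then every simplex that contains $F(x)$ also contains $F(a)$}. Hence an average $\sum_a\theta_aF(a)$ lies locally in a single simplex, and on that simplex $\Psi$ is $\CC^r$.

The ingredients are old. The observation in italics is the openness of stars, on which simplicial approximation rests \cite[\S14]{mu}. Averaging points subject to convex constraints is the device behind the selection theorems of Michael \cite{mi} and Browder \cite{bro}. The idea of using convexity to keep a smooth map locally inside one simplex, so that it can be composed with $\Psi$, comes from \cite[Lem.3.10]{fg2}. Carbone \cite{ca} has recently used convex combinations of weak retractions in a similar way. Our contribution is to notice that the values of $F$ itself can be averaged, with no preparation of the map or of its source.

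\subsection{$C$-analytic and semialgebraic sets}

A \emph{$C$-analytic set} is the zero set of a real analytic function on an open subset of $\R^n$. The second main result of Fernando and Ghiloni \cite[Thm.1.15]{fg2} is the case of proper maps in the next statement.

\begin{thm}\label{main2}
Let $Y\subset\R^n$ be a $C$-analytic set, let $X\subset\R^m$ be any set, and let $f:X\to Y$ and $\veps:X\to\R^+$ be continuous. Then there is a $\CC^\infty$ map $g:X\to Y$ with $\|g-f\|<\veps$. If $f$ is proper, $g$ can be chosen proper.
\end{thm}

Locally compact semialgebraic sets are $\CC^r$-approximation target spaces for $r=1$ by \cite[Cor.1.11]{fg2}, and for every finite $r$ by Paw\l ucki's triangulations \cite{pa}. The corresponding $\CC^\infty$ triangulations are studied in low dimensions in \cite{fgp}. The proof of Theorem \ref{main2} gives approximation for $r=\infty$ without such a triangulation of the target.

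\begin{cor}\label{semialg}
Every locally compact semialgebraic set is a $\CC^\infty$-approximation target space.
\end{cor}

\subsection{Two by-products}

The first one contains \cite[Thms.1.21, 1.24]{fg2}, where $f(X')$ is assumed discrete and closed, and $X'$ is either discrete or a subcomplex of a triangulation of $X$.

\begin{cor}\label{relative}
In Theorem \ref{main1}, let $X'$ be a closed subset of $X$ such that $f|_{X'}$ is locally constant. Then $g$ can be chosen equal to $f$ on $X'$.
\end{cor}

The second one gives the universal net of \cite[Cor.1.18]{fg2}.

\begin{cor}\label{net}
Let $P$ be the realization of a locally finite simplicial complex. There are $\CC^\infty$ maps $\iota_\veps:P\to P$, indexed by the continuous functions $\veps:P\to\R^+$, with the following property. If $\varphi:P\to\R^n$ is $\CC^r$ on every simplex, then each $\varphi\circ\iota_\veps$ is $\CC^r$, and $\varphi\circ\iota_\veps$ tends to $\varphi$ in the strong $\CC^0$ topology as $\veps$ decreases.
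\end{cor}

\subsection{Structure of the article}

Section \ref{s2} contains an elementary lemma. Theorem \ref{main1} and its two by-products are proved in Section \ref{s3}, where the only outside fact used is the existence of smooth partitions of unity. Section \ref{s4} deduces Theorem \ref{main2} and Corollary \ref{semialg} from Theorem \ref{main1} and two classical results stated there.

\section{Preliminaries on the strong topology}\label{s2}

The following standard fact takes care of all our estimates.

\begin{lem}\label{graph}
Let $X\subset\R^m$ and $P\subset\R^q$, let $F:X\to P$ be continuous, and let $O$ be an open subset of $X\times P$ containing the graph of $F$. Then there is a continuous function $\delta:X\to\R^+$ such that $(x,z)\in O$ whenever $x\in X$, $z\in P$ and $\|z-F(x)\|<\delta(x)$.
\end{lem}

\begin{proof}
The set $B:=(X\times P)\setminus O$ is closed in $X\times P$ and misses the graph. Take $\delta(x):=\min\{1,\dist((x,F(x)),B)\}$, where the distance to the empty set is $+\infty$.
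\end{proof}

\section{Proofs of Theorem \ref{main1} and Corollaries \ref{relative} and \ref{net}}\label{s3}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}

Let $\Psi:|L|\to Y$ be a homeomorphism that is $\CC^r$ on every simplex of the locally finite complex $L$ of $\R^q$, and put $F:=\Psi^{-1}\circ f$. By Lemma \ref{graph} there is a continuous function $\delta:X\to\R^+$ such that, for $x\in X$ and $z\in|L|$,
\begin{equation}\label{delta}
\|z-F(x)\|<\delta(x)\quad\Longrightarrow\quad\|\Psi(z)-f(x)\|<\veps(x).
\end{equation}

\noindent{\sc Step I.} \emph{The average.} For $a\in X$ let $A_a$ be the union of the simplices of $L$ that do not contain $F(a)$. It is closed in $|L|$, so
\[
U_a:=\{x\in X:\ F(x)\notin A_a,\ \|F(a)-F(x)\|<\delta(x)\}
\]
is an open neighborhood of $a$ in $X$. Write $U_a=X\cap\Omega_a$ with $\Omega_a$ open in $\R^m$, and put $\Omega:=\bigcup_{a\in X}\Omega_a$. Choose a $\CC^\infty$ partition of unity $\{\theta_a\}_{a\in X}$ on $\Omega$ whose supports $S_a\subset\Omega_a$ form a locally finite family of closed subsets of $\Omega$. Define the $\CC^\infty$ map
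\[
G:=\sum_{a\in X}\theta_a\,F(a):\Omega\to\R^q.
\]

\noindent{\sc Step II.} \emph{The average lies locally in one simplex.} Fix $x\in X$ and any simplex $\xi\in L$ containing $F(x)$. If $x\in S_a$, then $x\in U_a$. Thus $\xi\not\subset A_a$, and
\begin{equation}\label{key}
F(a)\in\xi\quad\text{and}\quad\|F(a)-F(x)\|<\delta(x)\qquad\text{whenever }x\in S_a.
\end{equation}
By local finiteness,
\[
W_x:=\Omega\setminus\bigcup_{a:\,x\notin S_a}S_a
\]
is an open neighborhood of $x$ in $\R^m$. Every value of $G$ on $W_x$ is a convex combination of the points $F(a)$ that occur in \eqref{key}. Since simplices and balls are convex,
\begin{equation}\label{local}
G(W_x)\subset\xi\quad\text{and}\quad\|G(x)-F(x)\|<\delta(x).
\end{equation}

Consequently $g:=\Psi\circ G$ is a well-defined map from $W:=\bigcup_{x\in X}W_x$ to $Y$. On $W_x$ it is the composition of $G$ with a $\CC^r$ extension of $\Psi|_\xi$, so $g$ is $\CC^r$. Finally, \eqref{local} and \eqref{delta} give $\|g(x)-f(x)\|<\veps(x)$ for all $x\in X$. \qed

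\subsection{Proof of Corollary \ref{relative}}

The set $D_a:=\{x\in X':\ f(x)\neq f(a)\}$ is closed in $X'$, hence in $X$, and does not contain $a$. Repeat \S\ref{proof1} with $U_a\setminus D_a$ in place of $U_a$. If $x\in X'$, all the points $F(a)$ in \eqref{key} now equal $F(x)$. So $G(x)=F(x)$ and $g(x)=f(x)$. \qed

\subsection{Proof of Corollary \ref{net}}

Let $\iota_\veps$ be the restriction to $P$ of the map $G$ of \S\ref{proof1}, for $X=Y=P$ and $f=\Psi=\id_P$. By \eqref{local}, $G$ sends each $W_x$ into one simplex, so $\varphi\circ G$ is $\CC^r$ on $W$. Given a continuous $\eta:P\to\R^+$, Lemma \ref{graph} provides a continuous $\veps_0:P\to\R^+$ such that $\|\varphi(z)-\varphi(x)\|<\eta(x)$ whenever $x,z\in P$ and $\|z-x\|<\veps_0(x)$. As $\|\iota_\veps-\id_P\|<\veps$, we get $\|\varphi\circ\iota_\veps-\varphi\|<\eta$ for all $\veps\leq\veps_0$. \qed

\section{Proofs of Theorem \ref{main2} and Corollary \ref{semialg}}\label{s4}

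We follow the strategy of \cite{br}, also adopted in \cite[\S4]{fg2}: push the map off $Y$ in an extra direction, lift it to a resolution, and move it onto the preimage of $Y$. Theorem \ref{main1} replaces the construction of weak retractions in \cite[Prop.4.1]{fg2}. We let the retraction depend on the point of $X$, which makes properness of $f$ unnecessary.

\subsection{Two classical results}

We use the following statements.

\smallskip
\noindent(P) \emph{Hironaka's principalization} (\cite[Thm.1.10, \S13]{bm}, \cite[Thm.2.0.3]{wl}). Let $N$ be an open subset of a Euclidean space, and let $\mathcal I$ be the ideal sheaf generated by finitely many real analytic functions on $N$ whose common zero set $Z$ is nowhere dense. There are a real analytic manifold $M$ and a proper analytic map $\pi:M\to N$ that is an analytic diffeomorphism over $N\setminus Z$, such that at each point of $M$ the pull-back of $\mathcal I$ is generated by a monomial in suitable local coordinates.

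\smallskip
\noindent(T) \emph{Triangulation} (\cite[Prop.I.3.13]{sh}). Suppose that, near each of its points, a set $E\subset\R^k$ is carried onto a polyhedron by a local $\CC^\infty$ diffeomorphism of $\R^k$. Then $E$ has a $\CC^\infty$ triangulation. In particular, it is weakly $\CC^\infty$ triangulable.

\subsection{Proof of Theorem \ref{main2}}\label{proof2}

Write $Y=h^{-1}(0)$, with $h$ analytic on an open set $V\subset\R^n$, and let $t$ be the last coordinate of $V\times\R$.

\smallskip
\noindent{\sc Step I.} \emph{Resolution.} Apply (P) to the ideal $(h,t)$. We obtain a proper analytic map $\pi:M\to V\times\R$ that is a diffeomorphism over $V\times\R^+$, and $E:=\pi^{-1}(Y\times\{0\})$ is locally a union of coordinate hyperplanes. Embed $M$ as a closed $\CC^\infty$ submanifold of some $\R^k$. By (T), $E$ is weakly $\CC^\infty$ triangulable. Let $p:M\to V$ be the first component of $\pi$, so that $p(E)\subset Y$.

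\smallskip
\noindent{\sc Step II.} \emph{A weak retraction with parameters.} Put
\[
\Gamma:=\{(x,z)\in X\times M:\ \pi(z)=(f(x),0)\}\subset X\times E.
\]
On $\Gamma$ we have $p(z)=f(x)$. Apply Theorem \ref{main1} to the projection $\Gamma\to E$, with a tolerance given by Lemma \ref{graph}. We obtain an open neighborhood $W$ of $\Gamma$ in $\R^{m+k}$ and a $\CC^\infty$ map $\rho:W\to E$ such that $\Gamma$ is contained in the open subset
\[
O:=\{(x,z)\in W\cap(X\times M):\ \|p(\rho(x,z))-f(x)\|<\veps(x)\}
\]
of $X\times M$.

\smallskip
\noindent{\sc Step III.} \emph{Lifting.} Since $\pi$ is proper, $\id_X\times\pi$ is a closed map. So the image $C$ of $(X\times M)\setminus O$ under this map is closed in $X\times V\times\R$. It misses the graph of $(f,0)$, because $\Gamma\subset O$. By Lemma \ref{graph} there is a continuous $\delta:X\to\R^+$ such that, for $x\in X$ and $w\in\R^{n+1}$,
\[
\|w-(f(x),0)\|<\delta(x)\quad\Longrightarrow\quad w\in V\times\R\ \text{ and }\ (x,w)\notin C.
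\]
Theorem \ref{main1}, with target $\R^{n+1}$, gives a $\CC^\infty$ map $s$ near $X$ with $\|s-(f,\delta/2)\|<\delta/2$ on $X$. For $x\in X$ we then have $s(x)\in V\times\R^+$ and $(x,s(x))\notin C$. Hence $\tilde s:=\pi^{-1}\circ s$ is defined and $\CC^\infty$ near $X$, and $(x,\tilde s(x))\in O$ for $x\in X$. Therefore
\[
g(x):=p\big(\rho(x,\tilde s(x))\big)
\]
is defined and $\CC^\infty$ near $X$, takes values in $Y$, and satisfies $\|g-f\|<\veps$ on $X$.

Finally, suppose that $f$ is proper. As $Y$ is locally compact and $\sigma$-compact, there is a proper continuous function $\mu:Y\to[0,+\infty)$. By Lemma \ref{graph} we may shrink $\veps$ so that $|\mu\circ g-\mu\circ f|<1$ on $X$. Then $\mu\circ g|_X$ is proper, and so is $g|_X$. \qed

\subsection{Proof of Corollary \ref{semialg}}

Let $Y$ be described by sign conditions on polynomials $h_1,\ldots,h_\ell$. It is triangulable, being semialgebraic, and it is closed in the open set $V:=\R^n\setminus(\cl(Y)\setminus Y)$. Apply (P) on $V\times\R$ to the product of ideals $(t)(h_1,t)\cdots(h_\ell,t)$, whose zero set is $V\times\{0\}$. The argument of \S\ref{proof2} applies unchanged once we know that $E:=\pi^{-1}(Y\times\{0\})$ is locally a polyhedron in suitable coordinates.

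Take coordinates centered at a point of $M$ in which the pull-back of the product is generated by a monomial. In the local ring at this point each factor is then an invertible ideal, so it is generated by one of its listed generators. This generator divides the monomial, and thus is a monomial times a unit. It follows that $t\circ\pi$ is a monomial times a unit, and that each $h_j\circ\pi$ is either a monomial times a unit or a multiple of $t\circ\pi$.

Divide a small coordinate cube into cells according to the signs ($+$, $-$ or $0$) of the coordinates. The set $\{t\circ\pi=0\}$ is a union of cells, and on each of these every $h_j\circ\pi$ has constant sign. So $E$ meets the cube in a union of cells. Since $E$ is closed, it coincides there with a union of closed orthants of coordinate subspaces, which is a polyhedron. \qed

\end{document}
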